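# Improved upper and lower bounds for monochromatic four-term progressions in $\mathbb Z_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m_4(\mathbb Z_p)$ be the least proportion of monochromatic four-term arithmetic progressions in a 2-colouring of $\mathbb Z_p$. Lu and Peng proved that $7/96\le m_4(\mathbb Z_p)\le 17/150+o(1)$. We improve both bounds, showing that $1/13<m_4(\mathbb Z_p)<11/100$ for all large primes $p$. The upper bound holds in every large cyclic group. The proofs use no computer calculation.

## 1. Introduction

Let $m_k(\mathbb Z_n)$ be the minimum, over all 2-colourings of $\mathbb Z_n$, of the proportion of pairs $(a,d)\in\mathbb Z_n^2$ for which $a,a+d,\dots,a+(k-1)d$ is monochromatic. Random colourings give $m_k(\mathbb Z_n)\le 2^{1-k}+o(1)$.

**Previous results.** For primes $p$, Cameron, Cilleruelo and Serra [2] proved $m_4(\mathbb Z_p)\ge 2/33+o(1)$. Wolf [7] improved this to $1/16+o(1)$ and showed that random colourings are not optimal. The best bounds I know of are due to Lu and Peng [4]:
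$$0.07291\ldots=\frac7{96}\le m_4(\mathbb Z_p)\le\frac{17}{150}+o(1)=0.11333\ldots+o(1).$$
Their lower bound relies on an exhaustive computer search. For general $n$ they obtained the asymptotic upper bounds $17/150$ for odd $n$ and $8543/72600=0.1176\ldots$ for even $n$. For $m_5(\mathbb Z_n)$ they obtained $3629/65712=0.0552\ldots$ for odd $n$ and $3647/65712=0.0554\ldots$ for even $n$.

Later work treats intervals [1], specially chosen composite moduli [5], and the spaces $\mathbb F_5^n$ [6]. Those results do not give bounds for large prime moduli.

**New results.**

**Theorem 1.** For all $n$,
$$m_4(\mathbb Z_n)\le\frac{479}{4356}+O(1/n),\qquad\text{where }\frac{479}{4356}=0.10996\ldots.$$

**Theorem 2.** As $p\to\infty$ through the primes,
$$m_4(\mathbb Z_p)\ge 0.076975-o(1).$$
In particular, $m_4(\mathbb Z_p)>1/13$ for all large primes $p$.

**Theorem 3.** For all $n$,
$$m_5(\mathbb Z_n)\le\frac{145}{2904}+O(1/n),\qquad\text{where }\frac{145}{2904}=0.04993\ldots.$$

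The exact asymptotic value of $m_4(\mathbb Z_p)$ remains open.

**Methods.** For $c_0,\dots,c_3\in\{\pm1\}$ we have
$$1[c_0=c_1=c_2=c_3]=\frac18\Big(1+\sum_{i<j}c_ic_j+c_0c_1c_2c_3\Big).\tag{1}$$
The main question is therefore how negative the average of $c_0c_1c_2c_3$ can be.

The construction starts from the quadratic residue colouring modulo 11, used in [4] and [1]. We multiply it by the pattern $++--$, which cancels the contribution of progressions that wrap around. (A partial colouring modulo 44 was also used in [5], for five-term progressions and special moduli.) We then use the free residue class to make the wrap-around contribution negative.

For the lower bound we pass to a torus by a theorem of Candela and Szegedy [3] and sort Fourier frequencies by their 2-adic valuation. One step uses the parity relation among the five 4-term progressions inside a 7-term progression, an idea going back to [2].

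## 2. The upper bounds

Let $\chi$ be the Legendre symbol modulo 11. It equals $1$ on $\{1,3,4,5,9\}$, with $\chi(0)=0$ and $\chi(-1)=-1$. For $t=0,\dots,10$, the values of $\chi((1+t)(1+2t)(1+3t))$ are $1,-1,-1,1,-1,0,-1,0,-1,-1,0$. Hence
$$\sum_{t\bmod 11}\chi\big((1+t)(1+2t)(1+3t)\big)=-4.\tag{2}$$

Let $g(m)=(-1)^{m(m-1)/2}$. Then
$$g(m+c)=(-1)^{mc}g(m)g(c),\qquad g(m+2)=-g(m),\qquad g(\pm1)=\pm1.\tag{3}$$

Given a 1-periodic step function $h:\mathbb R\to[-1,1]$, define
$$f_h(x)=\begin{cases}g(m)\chi(m)&\text{if }11\nmid m,\\ g(m)(-1)^m h(x)&\text{if }11\mid m,\end{cases}\qquad m=\lfloor x\rfloor .$$
Since $f_h(x+22)=-f_h(x)$, this is a function of mean zero on the circle $\mathbb R/44\mathbb Z$.

A uniformly random progression $x_0,x_1,x_2,x_3$ on this circle is obtained by setting $x_1=a+\theta_1$ and $x_2=a+d+\theta_2$. Here $a,d\in\mathbb Z_{44}$ and $\theta_1,\theta_2\in[0,1)$ are independent and uniform. The integer parts of the four terms are
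$$(n_0,n_1,n_2,n_3)=(a-d+u,\ a,\ a+d,\ a+2d+v),$$
where $u=\lfloor2\theta_1-\theta_2\rfloor$ and $v=\lfloor2\theta_2-\theta_1\rfloor$.

We have $u=1$ on the triangle with vertices $(\frac12,0),(1,0),(1,1)$. The line $\theta_1=2\theta_2$ cuts this triangle into a part of area $1/6$, where $v=-1$, and a part of area $1/12$, where $v=0$. By symmetry, the law of $(u,v)$ is
$$\Pr(0,0)=\tfrac4{12},\qquad \Pr(\pm1,0)=\Pr(0,\pm1)=\tfrac1{12},\qquad \Pr(1,-1)=\Pr(-1,1)=\tfrac2{12}.\tag{4}$$
Put $h_i=h(x_i)$. These values depend only on $\theta_1,\theta_2$.

**Lemma 4.** We have $\ \mathbb E\prod_{i=0}^3f_h(x_i)=\frac1{121}\left(-\frac{40}3+\mathbb EW\right)$, where
$$W=\begin{cases}h_0h_1h_2h_3&\text{if }u=v=0,\\ h_1-4h_3+h_0h_1h_2&\text{if }u=0,\ v\ne0,\\ h_2-4h_0+h_1h_2h_3&\text{if }u\ne0,\ v=0,\\ (h_0+h_2)(h_1+h_3)&\text{if }u\ne0,\ v\ne0.\end{cases}$$

*Proof.* Fix $\theta_1,\theta_2$. Split the average over $a,d$ according to the set $I=\{i:11\mid n_i\}$. By the Chinese remainder theorem, $I$ contributes $\frac1{121}A_IB_I\prod_{i\in I}h_i$, where
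$$A_I=\mathop{\mathbb E}_{a,d\bmod4}\ \prod_{i=0}^3g(n_i)\prod_{i\in I}(-1)^{n_i},\qquad B_I=\sum_{a,d\bmod11}\ \prod_{i\in I}1[n_i\equiv0]\prod_{i\notin I}\chi(n_i).$$

The third case in the definition of $W$ follows from the second by reversing the progression. In the first, second and fourth cases, (3) shows that $\prod g(n_i)$ equals $1$, $v(-1)^a$ and $-(-1)^d$ respectively. The following table lists all $I$ with $A_I\ne0$.

| Case | $I$ | $A_I$ | $B_I$ |
|---|---|---|---|
| $u=v=0$ | $\varnothing$ | $1$ | $-40$ |
| | $\{0,2\},\{1,3\}$ | $1$ | $0$ |
| | $\{0,1,2,3\}$ | $1$ | $1$ |
| $u=0,\ v\ne0$ | $\{1\},\{0,1,2\}$ | $v$ | $v$ |
| | $\{3\}$ | $-v$ | $4v$ |
| | $\{0,2,3\}$ | $-v$ | $0$ |
| $u=-v\ne0$ | $\{0,1\},\{2,3\}$ | $1$ | $1$ |
| | $\{1,2\},\{0,3\}$ | $-1$ | $-1$ |

We verify the last column.

In the first case, each of the ten nonzero values of $n_0$ contributes $-4$ to $B_\varnothing$, by (2). If two terms vanish modulo 11, all four do.

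In the second case,
$$B_{\{1\}}=-\sum_{d\ne0}\chi(2d+v)=v,\qquad B_{\{3\}}=\sum_d\prod_{j=1}^3\chi(-v-jd)=4v.$$
Also, $n_0\equiv n_2\equiv0$ forces the quadruple $(0,0,0,v)$.

In the last case, the four sets force, in the order listed, the quadruples
$$(0,0,u,u),\quad(v,v,0,0),\quad(u,0,0,-u),\quad(0,-u/3,u/3,0).$$

Summing the contributions and using $\Pr(u=v=0)=1/3$ proves the lemma. ∎

**Proof of Theorem 1.** Take $h=-1$ on $[\frac13,\frac23)$ and $h=1$ on the rest of $[0,1)$. Then $f_h$ takes the values $\pm1$.

To compute $\mathbb EW$, let $k_1=\lfloor3\theta_1\rfloor$ and $k_2=\lfloor3\theta_2\rfloor$. Put
$$k_0=\lfloor3(2\theta_1-\theta_2)\rfloor=2k_1-k_2+U,\qquad k_3=\lfloor3(2\theta_2-\theta_1)\rfloor=2k_2-k_1+V.$$
The pair $(k_1,k_2)$ is uniform on $\{0,1,2\}^2$. The pair $(U,V)$ is independent of it and has law (4). These data determine $W$, because

- $h_i=-1$ exactly when $k_i\equiv1\pmod3$;
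- $u=0$ exactly when $0\le k_0\le2$;
- $v=0$ exactly when $0\le k_3\le2$.

Reversal and the reflection $k_i\mapsto2-k_i$ preserve $W$ and the joint law. They divide the nine pairs $(k_1,k_2)$ into four orbits. The table gives $W$ for one pair in each orbit and each value of $(U,V)$. The last column uses the weights $4,1,1,1,1,2,2$ from (4).

| $(k_1,k_2)$ | Orbit size | $(0,0)$ | $(1,0)$ | $(-1,0)$ | $(0,1)$ | $(0,-1)$ | $(1,-1)$ | $(-1,1)$ | Weighted sum |
|---|---|---|---|---|---|---|---|---|---|
| $(0,0)$ | 2 | 1 | −1 | −2 | −1 | −2 | −4 | −4 | −18 |
| $(1,1)$ | 1 | 1 | −1 | −1 | −1 | −1 | 1 | 1 | 4 |
| $(0,1)$ | 4 | −6 | −1 | 2 | 0 | −4 | 1 | −4 | −33 |
| $(0,2)$ | 2 | 0 | 0 | 0 | 0 | 0 | 4 | 4 | 16 |

Thus $\mathbb EW=(-36+4-132+32)/108=-11/9$. Lemma 4 gives $\mathbb E\prod f_h(x_i)=-131/1089$.

The $x_i$ are pairwise independent and $f_h$ has mean zero. By (1), a random progression on the circle is monochromatic with probability
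$$\frac18\Big(1-\frac{131}{1089}\Big)=\frac{479}{4356}.$$

Now colour $r\in\mathbb Z_n$ by $f_h(44r/n)$. The monochromatic proportion is a Riemann sum, on an $n\times n$ grid, for the indicator of a fixed finite union of polygons. It therefore equals $479/4356+O(1/n)$. ∎

**Proof of Theorem 3.** Take $h=0$. Give the elements $r\in\mathbb Z_n$ independent random signs with means $f_0(44r/n)$. Only $O(n)$ progressions have repeated terms. By the five-term analogue of (1), the expected monochromatic proportion is
$$\frac1{16}\Big(1+\sum_{I\subset\{0,\dots,4\},\ |I|=4}L_I\Big)+O(1/n),\qquad L_I=\mathbb E\prod_{i\in I}f_0(x_i),$$
where $x_0,\dots,x_4$ is a random progression on the circle.

Lemma 4 gives $L_{0123}=L_{1234}=-40/363$. Adding 22 to the common difference shows that $L_{0124}=L_{0234}=0$.

For $L_{0134}$, write $x_0=a+\theta_0$ and $x_1=a+d+\theta_1$. Then $\lfloor x_i\rfloor=a+id+c_i$, where $c_i=\lfloor\theta_0+i(\theta_1-\theta_0)\rfloor$. By (3), the product of the four values of $g$ is
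$$g(c_3)g(c_4)(-1)^{d+(a+d)c_3+ac_4}.$$
Its average over $a,d$ vanishes unless $c_3$ and $c_4$ are both odd. In that case $c_3=c_4=\pm1$, and the average is 1. The event $c_3=c_4=1$ is the quadrilateral with vertices $(0,\frac13),(1,1),(\frac23,1),(0,\frac12)$, of area $1/6$. The other sign is symmetric. Hence
$$L_{0134}=\frac1{363}\sum_{a,d\bmod11}\chi(a)\chi(a+d)\chi(a+3d+1)\chi(a+4d+1).$$

The terms with $d=0$ sum to 9. Let $b(r)=\chi(r)\chi(r+1)$, whose values for $r=0,\dots,10$ are $0,-1,-1,1,1,-1,1,1,-1,-1,0$. Put $R(t)=\sum_rb(r)b(r+t)$. Each $d\ne0$ contributes $R(3+1/d)$. Since $\sum_tR(t)=1$ and $R(3)=3$, we get $L_{0134}=(9+1-3)/363=7/363$.

The expected proportion is therefore $\frac1{16}(1-\frac{73}{363})+O(1/n)=\frac{145}{2904}+O(1/n)$. ∎

## 3. Reduction of the lower bound to a torus

The notation of Section 2 is not used again. Let $\mathbb T=\mathbb R/\mathbb Z$. Choose $x,d,y,y',y''\in\mathbb T$ independently and uniformly, and set
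$$z_i=\Big(x+id,\ y+iy'+\tbinom i2y''\Big)\in\mathbb T^2\qquad(i\in\mathbb Z).$$
Surjective homomorphisms of tori preserve Haar measure. Consequently:

- the $z_i$ are uniform and pairwise independent;
- for integers $r,s$ with $s\ne0$, the sequence $(z_{r+si})_i$ has the same law as $(z_i)_i$.

For a function $F$ on $\mathbb T^2$, write $F_i=F(z_i)$, and let $\|F\|$ denote the $L^2$ norm. Define
$$\Lambda(F,G,H,J)=\mathbb E\,F_0G_1H_2J_3,\qquad \Lambda(F)=\Lambda(F,F,F,F),\qquad N(F)=-\Lambda(F).$$
Cauchy–Schwarz and pairwise independence give $|\Lambda(F,G,H,J)|\le\|F\|\|G\|\|H\|\|J\|$. In particular, $\Lambda$ is continuous on $L^2$.

We use the following special case of [3, Theorem 2.1]. It is that theorem applied to the subsystems of a four-term progression, all of which have complexity at most 2.

**Transference theorem (Candela–Szegedy).** *For every $\varepsilon>0$, every sufficiently large prime $p$, and every $G:\mathbb Z_p\to[0,1]$, there is a continuous $G':\mathbb T^2\to[0,1]$ such that*
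$$\Big|\mathop{\mathbb E}_{a,d\in\mathbb Z_p}\prod_{i\in I}G(a+id)-\mathbb E\prod_{i\in I}G'(z_i)\Big|\le\varepsilon\qquad\text{for all }I\subseteq\{0,1,2,3\}.$$

The rest of the paper proves the following inequality.

**Theorem 5.** Every measurable $f:\mathbb T^2\to[-1,1]$ satisfies $N(f)\le0.3842$.

**Deduction of Theorem 2.** Given $c:\mathbb Z_p\to\{\pm1\}$, apply the transference theorem to $G=(1+c)/2$. Expanding the product gives
$$\mathop{\mathbb E}_{a,d}\prod_{i=0}^3c(a+id)\ge\Lambda(2G'-1)-81\varepsilon\ge-0.3842-81\varepsilon.$$
Each pair term in (1) has average $(\mathbb Ec)^2\ge0$. Thus $m_4(\mathbb Z_p)\ge(1-0.3842)/8-o(1)=0.076975-o(1)$. ∎

### Frequencies

The *frequencies* of a function on $\mathbb T^2$ will mean its Fourier frequencies in the first coordinate. A quadruple of frequencies $(n_0,n_1,n_2,n_3)$ contributes to $\Lambda$ only if $\sum n_i=\sum in_i=0$. Equivalently,
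$$n_2=n_0-2n_3,\qquad n_1=n_3-2n_0.\tag{5}$$

If a real function $F$ has only the frequency 0, Fourier expansion in the second coordinate gives
$$\Lambda(F)=\sum_k|\widehat F(0,k)|^2\,|\widehat F(0,3k)|^2\ge0.\tag{6}$$

For real $F\in L^2$, write $F=u+w$, where $u$ has even frequencies and $w$ has odd frequencies. We call these the *even* and *odd parts* of $F$. They equal $\frac12\big(F(x,y)\pm F(x+\frac12,y)\big)$, so $|F|\le1$ implies $|u|+|w|\le1$. By (5),
$$\Lambda(F)=\mathbb E(u_0u_2+w_0w_2)(u_1u_3+w_1w_3)=\Lambda(u)+\Lambda(w)+B(F),\tag{7}$$
where $B(F)=\Lambda(u,w,u,w)+\Lambda(w,u,w,u)$.

The function $\tilde u(x,y)=u(x/2,y)$ is well defined on $\mathbb T^2$. It has the same distribution and the same value of $\Lambda$ as $u$.

## 4. An $L^2$ inequality

Set $\kappa=5/11$.

**Proposition 6.** Every real $F\in L^2(\mathbb T^2)$ satisfies $N(F)\le\kappa\|F\|^4$.

### 4.1 Correlation identities

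Let $F=u+w$ as above, and put $M=\|u\|^2$ and $m=\|w\|^2$. Write $w=\phi+\bar\phi$, where $\phi$ has frequencies $\equiv1\pmod4$. Write $u=g+h$, where $g$ and $h$ have frequencies $\equiv0$ and $\equiv2\pmod4$ respectively.

Define four real, jointly stationary sequences as follows. The last column gives their Fourier frequencies in the variables $(x,d)$, modulo 4.

| Variable | Definition | Class |
|---|---|---|
| $O_i$ | $\phi_i\bar\phi_{i+2}+\bar\phi_i\phi_{i+2}$ | $(0,2)$ |
| $S_i$ | $\phi_i\phi_{i+2}+\bar\phi_i\bar\phi_{i+2}$ | $(2,2i+2)$ |
| $C_i$ | $g_ig_{i+2}+h_ih_{i+2}$ | $(0,0)$ |
| $D_i$ | $g_ih_{i+2}+h_ig_{i+2}$ | $(2,2i)$ |

Variables in different classes are orthogonal. Also $w_iw_{i+2}=O_i+S_i$ and $u_iu_{i+2}=C_i+D_i$. Therefore
$$\Lambda(w)=\mathbb EO_0O_1,\qquad B(F)=\mathbb ES_0D_1+\mathbb ED_0S_1.\tag{8}$$

Using the progression $z_0,z_2,z_4,z_6$ instead gives
$$\Lambda(w)=\mathbb EO_0O_4+\mathbb ES_0S_4,\qquad B(\tilde u)=\mathbb ED_0D_4.\tag{9}$$
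For the second identity, note that $\tilde g$ and $\tilde h$ are the even and odd parts of $\tilde u$, and that $\Lambda(g,h,h,g)=\Lambda(h,g,g,h)=0$ by (5).

Pairwise independence, together with $\|\phi\|^2=m/2$ and $\int\phi^2=\int gh=0$, gives
$$\mathbb EO_0^2=\mathbb ES_0^2=\frac{m^2}2,\qquad \mathbb ED_0^2=2\|g\|^2\|h\|^2\le\frac{M^2}2.\tag{10}$$

We also need the estimates
$$|B(F)|\le mM,\qquad |\mathbb ES_0S_4|\le m^2/4.\tag{11}$$
The first follows from (8), (10) and Cauchy–Schwarz.

For the second, (5) gives $\Lambda(\phi)=0$, so $\mathbb ES_0S_4=2\operatorname{Re}\Lambda(\phi,\phi,\bar\phi,\bar\phi)$. In this last form, (5) forces $n_2\equiv n_0+2$ and $n_3\equiv n_1+2\pmod8$. Split $\phi=\psi+\omega$ into its parts with frequencies $\equiv1$ and $\equiv5\pmod8$. Then
$$\Lambda(\phi,\phi,\bar\phi,\bar\phi)=\mathbb EY_0Y_1,\qquad Y_i=\psi_i\bar\omega_{i+2}+\omega_i\bar\psi_{i+2}.$$
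Since $\mathbb E|Y_i|^2=2\|\psi\|^2\|\omega\|^2\le m^2/8$, the second estimate follows.

### 4.2 A positivity constraint

Set
$$\beta=0.1,\qquad\gamma=0.9241,\qquad\rho=\gamma/2+\beta/4=0.48705.$$
Writing $c=\cos\theta$, we have
$$\gamma+\cos\theta+\beta\cos4\theta=0.8(c^2-0.84)^2+(0.544c^2+c+0.45962)>0,$$
because $4\cdot0.544\cdot0.45962>1$. Integrate this against the spectral measure of a real stationary $L^2$ sequence $(X_i)$. The result is
$$\gamma\,\mathbb EX_0^2+\mathbb EX_0X_1+\beta\,\mathbb EX_0X_4\ge0.\tag{12}$$

Define
$$P=\gamma m^2/2+\beta\,\mathbb ES_0S_4,\qquad Q(F)=2\gamma mM+\beta B(F).$$
By (11), applied to $F$ and to $\tilde u$,
$$0.43705\,m^2\le P\le\rho m^2,\qquad Q(\tilde u)\le\rho M^2.\tag{13}$$

Apply (12) to $X_i=O_i$. By (8)–(10),
$$(1+\beta)N(w)+P\le\gamma m^2.\tag{14}$$

Next apply (12) to $X_i=sS_i+tD_i$, for real $s,t$. Orthogonality and (8)–(10) give $s^2P+stB(F)+t^2Q(\tilde u)\ge0$. Hence $Q(\tilde u)\ge0$ and
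$$|B(F)|\le2\sqrt{P\,Q(\tilde u)}\le P+Q(\tilde u).\tag{15}$$

### 4.3 Proof of Proposition 6

By continuity, we may assume that $F$ is a trigonometric polynomial. We prove the two inequalities
$$\text{(i)}\ \ N(F)\le\kappa\|F\|^4,\qquad\qquad\text{(ii)}\ \ (1+\beta)N(F)+Q(F)\le\gamma\|F\|^4$$
together, by induction on the largest absolute value of a frequency of $F$. If this is 0, then $Q(F)=0$ and both follow from (6). Otherwise, both hold for $\tilde u$ by induction.

By (7), (15), (14) and (ii) for $\tilde u$,
$$\begin{aligned}(1+\beta)N(F)+Q(F)&=(1+\beta)\big(N(u)+N(w)\big)-B(F)+2\gamma mM\\&\le\gamma M^2+\gamma m^2+2\gamma mM.\end{aligned}$$
This proves (ii).

For (i), put $\lambda_0=\gamma-(1+\beta)\kappa=0.4241$. By (13) we have $P\ge\lambda_0m^2$, so (14) gives $N(w)\le\kappa m^2$. Together with (i) for $\tilde u$, this settles the case $mM=0$.

Otherwise, define
$$\lambda=\min\Big(\frac P{m^2},\frac{Q(\tilde u)}{M^2}\Big),\qquad \nu=\frac{\max(\lambda-\lambda_0,0)}{1+\beta}.$$
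Inequality (14) and the two induction hypotheses give
$$N(w)\le(\kappa-\nu)m^2,\qquad N(u)\le(\kappa-\nu)M^2.$$
Since $\rho\lambda_0<0.2066<\kappa^2$ and $(1+\beta)\rho<2\kappa$, we have
$$\rho\lambda\le\rho\lambda_0+(1+\beta)\rho\nu\le(\kappa+\nu)^2.$$
So (13) and (15) give $|B(F)|\le2(\kappa+\nu)mM$. Adding the three estimates yields
$$N(F)\le\kappa(m+M)^2-\nu(m-M)^2\le\kappa\|F\|^4.\qquad∎$$

## 5. Two inequalities for bounded functions

For $j\ge0$, let $f^{(j)}$ be the part of $f$ whose frequencies are divisible by $2^j$. It is the average of the translates of $f$ by multiples of $2^{-j}$ in the first coordinate. Thus $|f|\le1$ implies $|f^{(j)}|\le1$.

**Lemma 7.** Let $f:\mathbb T^2\to[-1,1]$, and put $\delta_j=1-\|f^{(j)}\|^2$. Then
$$N(f)\le N(f^{(j)})+2\delta_j^2.$$

*Proof.* Put $F=f^{(j)}$ and $r=f-F$. Consider a quadruple satisfying (5) whose entries are not all divisible by $2^j$. Then $n_0$ and $n_3$ are not both divisible by $2^j$.

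If the 2-adic valuation of $n_0$ is at most that of $n_3$, then neither $n_0$ nor $n_2$ is divisible by $2^j$. Otherwise, neither $n_3$ nor $n_1$ is. Inclusion–exclusion and reversal therefore give
$$\Lambda(f)-\Lambda(F)=\Lambda(r,f,r,f)+\Lambda(f,r,f,r)-\Lambda(r)=\mathbb E\,r_0r_2(2f_1f_3-r_1r_3).$$

The expression $2f_1f_3-(f_1-F_1)(f_3-F_3)$ is affine in each of its four variables. It equals $\pm2$ at every vertex of $[-1,1]^4$, so its absolute value is at most 2.

Finally, $|f-F|\le1-fF$ pointwise, and $\int fF=\|F\|^2$. Hence $\|r\|_1\le\delta_j$, and $\mathbb E|r_0r_2|\le\delta_j^2$ by independence. ∎

**Lemma 8.** Let $a,b,t$ be real functions on $\mathbb T^2$ with $|b|\le t$ and $|a|\le1-t$. Put
$$\eta=1-2\int t,\qquad\tau=\Lambda(t,1-t,t,1-t),\qquad T=-\mathbb E(a_0a_2+b_0b_2)(a_1a_3+b_1b_3).$$
Then $T\le\eta^2+4\tau$ and $5T\le3-16\tau$.

*Proof.* Conditionally on $(z_i)$, choose independent pairs $(e_i,\sigma_i)\in\{\pm1\}^2$, for $0\le i\le6$, such that
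$$\Pr(e_i=-1\mid z)=t_i,\qquad\mathbb E(\sigma_i1[e_i=1]\mid z)=a_i,\qquad\mathbb E(\sigma_i1[e_i=-1]\mid z)=b_i.$$
The hypotheses make this possible. The $e_i$ are pairwise independent with mean $\eta$.

The labels have the same joint law on each of the five quadruples
$$0123,\quad1234,\quad2345,\quad3456,\quad0246.$$
Call a quadruple $ijkl$ *good* if $e_i=e_k$ and $e_j=e_l$. Call $\sigma_i\sigma_j\sigma_k\sigma_l$ its *sign*. For each of the five quadruples,
$$T=-\mathbb E\big(\text{sign}\cdot1[\text{good}]\big).$$

Put $\ell=\mathbb Ee_0e_1e_2e_3$. By reversal, the probability that $e_0,e_1,e_2,e_3$ alternate is $2\tau$. Expanding the indicator $\frac18(1-e_0e_1)(1-e_1e_2)(1-e_2e_3)$ gives $16\tau=1-2\eta^2+\ell$. Therefore
$$\Pr(\text{good})=\tfrac14(1+2\eta^2+\ell)=\eta^2+4\tau.$$
This proves the first inequality.

For the second, put $\zeta_i=e_ie_{i+2}$ for $0\le i\le4$. Let $E$ be the event that every $\zeta_i$ equals 1. The products of the $e$'s over the five quadruples are
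$$\zeta_0\zeta_1,\quad\zeta_1\zeta_2,\quad\zeta_2\zeta_3,\quad\zeta_3\zeta_4,\quad\zeta_4\zeta_0.$$
Their sum is 5 if all the $\zeta_i$ agree, and is at most 1 otherwise. If every $\zeta_i$ equals $-1$, then $e_0,e_2,e_4,e_6$ alternate, an event of probability $2\tau$. Thus $5\ell\le1+8\tau+4\Pr(E)$, which rearranges to
$$2\Pr(E)\ge36\tau-3+5\eta^2.$$

Each index lies in an even number of the five quadruples. The product of their five signs is therefore 1, so at least one sign is positive. On $E$, all five quadruples are good. Consequently
$$5T\le5\Pr(\text{good})-2\Pr(E)\le3-16\tau.\qquad∎$$

**Corollary 9.** If $w:\mathbb T^2\to[-1,1]$ has only odd frequencies, then $N(w)\le1/3$.

*Proof.* Let $w'(x,y)=w(x+\frac14,y)$, and put $a=(w+w')/2$ and $b=(w-w')/2$. Then $|a|+|b|\le1$. Since $a(x+\frac14,y)=-b(x,y)$, we also have $\|a\|_1=\|b\|_1$. So Lemma 8 applies with $t=(1+|b|-|a|)/2$ and $\eta=0$.

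In the notation of Section 4.1, $w_i'w_{i+2}'=O_i-S_i$. Hence $a_ia_{i+2}+b_ib_{i+2}=O_i$, and $T=N(w)$ by (8). The inequalities $T\le4\tau$ and $5T\le3-16\tau$ give $9T\le3$. ∎

**Corollary 10.** Let $a,b$ be the even and odd parts of $F:\mathbb T^2\to[-1,1]$, in either order. Put $\alpha=\|b\|_1$. Then
$$N(F)\le N(a)+2\alpha^2,\tag{16}$$
$$21N(F)\le16\big(N(a)+\alpha^2\big)+3,\tag{17}$$
$$13N(F)\le8\big(N(a)+N(b)\big)+3.\tag{18}$$

*Proof.* Apply Lemma 8 with $t=|b|$. By (7), $T=N(F)$, so
$$5N(F)\le3-16\tau.\tag{19}$$
Equation (7) also gives $N(F)\le N(a)+N(b)+2\tau$. Adding eight times this inequality to (19) proves (18).

Since $t_1t_3+(1-t_1)(1-t_3)\le1$, we have $\Lambda(t)+\tau\le\mathbb Et_0t_2=\alpha^2$. Hence $\tau\le\alpha^2$ and $N(b)\le\Lambda(t)\le\alpha^2-\tau$. It follows that
$$N(F)\le N(a)+\alpha^2+\tau.$$
This implies (16). Adding sixteen times it to (19) proves (17). ∎

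## 6. Proof of Theorem 5

The numbers $\delta_j=1-\|f^{(j)}\|^2$ are nonnegative and nondecreasing in $j$.

If $\delta_0>1/9$, Proposition 6 gives $N(f)\le\kappa(8/9)^2<0.36$.

Suppose next that $\delta_j\le1/9$ for every $j$. The functions $f^{(j)}$ converge in $L^2$ to the part of $f$ with frequency 0. Lemma 7 and (6) then give $N(f)\le2/81$.

We may therefore choose $j$ with
$$\delta:=\delta_j\le\tfrac19<\delta_{j+1}.$$
Let $F(x,y)=f^{(j)}(x/2^j,y)$. Then $|F|\le1$ and $\|F\|^2=1-\delta$. Lemma 7 gives
$$N(f)\le N(F)+2\delta^2.\tag{20}$$

Name the even and odd parts of $F$ as $a,b$, in the order for which $\alpha:=\|b\|_1\le\|a\|_1$. Since $|a|+|b|\le1$, we have $\alpha\le1/2$. We also have the pointwise bounds $a^2-b^2\le1-2|b|$ and $b^2-a^2\le1-2|a|$. Hence
$$\|a\|^2+\|b\|^2=1-\delta,\qquad\big|\|a\|^2-\|b\|^2\big|\le1-2\alpha.$$
Proposition 6 now yields
$$N(a)\le\kappa\Big(1-\alpha-\frac\delta2\Big)^2,\qquad N(a)+N(b)\le\frac\kappa2\Big((1-\delta)^2+(1-2\alpha)^2\Big).\tag{21}$$

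**Case 1: $\alpha\le1/9$ and $a$ is the odd part.** By (20), (16) and Corollary 9,
$$N(f)\le\frac13+\frac2{81}+\frac2{81}=\frac{31}{81}<0.3828.$$

**Case 2: $\alpha\le1/9$ and $b$ is the odd part.** Here $\delta_{j+1}=\delta+\|b\|^2\le\delta+\alpha$, so $\delta_{j+1}\in[\frac19,\frac29]$. Apply Lemma 7 and Proposition 6 at level $j+1$. By convexity,
$$N(f)\le\kappa(1-\delta_{j+1})^2+2\delta_{j+1}^2\le\max\Big(\frac{342}{891},\frac{333}{891}\Big)<0.3839.$$

**Case 3: $1/9\le\alpha\le1/2$.** By (16)–(18), (20) and (21), $N(f)$ is at most each of
$$\begin{aligned}G_1&=\kappa(1-\alpha-\delta/2)^2+2\alpha^2+2\delta^2,\\ G_2&=\frac{16\big(\kappa(1-\alpha-\delta/2)^2+\alpha^2\big)+3}{21}+2\delta^2,\\ G_3&=\frac{4\kappa\big((1-\delta)^2+(1-2\alpha)^2\big)+3}{13}+2\delta^2.\end{aligned}$$
Each $G_i$ is convex in $(\alpha,\delta)$. Its maximum on a rectangle $[\alpha_-,\alpha_+]\times[0,\frac19]$ is therefore attained at a corner. The corner values, rounded up, are as follows.

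| Bound | $[\alpha_-,\alpha_+]$ | $(\alpha_-,0)$ | $(\alpha_-,\frac19)$ | $(\alpha_+,0)$ | $(\alpha_+,\frac19)$ |
|---|---|---|---|---|---|
| $G_1$ | $[1/9,\ 0.26]$ | 0.3839 | 0.3651 | 0.3842 | 0.3729 |
| $G_2$ | $[0.26,\ 0.35]$ | 0.3841 | 0.3813 | 0.3826 | 0.3833 |
| $G_3$ | $[0.35,\ 0.5]$ | 0.3833 | 0.3786 | 0.3707 | 0.3660 |

The three intervals cover $[\frac19,\frac12]$, so $N(f)\le0.3842$ in every case. This proves Theorem 5, and hence Theorem 2. ∎

## References

1. S. Butler, R. Graham and L. Lu, *Unrolling residues to avoid progressions*, arXiv:1209.2687.
2. P. Cameron, J. Cilleruelo and O. Serra, *On monochromatic solutions of equations in groups*, Rev. Mat. Iberoam. 23 (2007), 385–395.
3. P. Candela and B. Szegedy, *A continuous model for systems of complexity 2 on simple abelian groups*, arXiv:1509.04485.
4. L. Lu and X. Peng, *Monochromatic 4-term arithmetic progressions in 2-colorings of $\mathbb Z_n$*, arXiv:1107.2888.
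5. O. Parczyk, S. Pokutta, C. Spiegel and T. Szabó, *New Ramsey multiplicity bounds and search heuristics*, arXiv:2206.04036.
6. J. Rué and C. Spiegel, *The Rado multiplicity problem in vector spaces over finite fields*, arXiv:2304.00400.
7. J. Wolf, *The minimal number of monochromatic 4-term progressions in $\mathbb Z_p$*, J. Comb. 1 (2010), 53–68.
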